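\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Motion covariant local valuations on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\Pn}{{\mathcal P}^n}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\D}{{\rm d}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Or}{{\rm O}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\GS}{GS}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
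\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Hug and Schneider classified the $\SO(n)$ covariant local tensor valuations on convex polytopes under a locality assumption that involves both boundary points and normal vectors. We extend their classification to measurable valuations that are local only with respect to position, with values in any finite-dimensional representation of the motion group. All of these are sums over chains of faces, and we determine the linear relations between such sums. For symmetric tensors and measures on $\R^n$ we obtain an explicit basis. In every dimension it contains, for large enough rank, mappings that are not $\Or(n)$ covariant. We then determine the weakly continuous mappings, both on polytopes and on convex bodies. This characterizes the tensorial curvature measures of Hug and Weis, and it proves the conjecture of Schuhmacher and Wannerer that the smooth curvature measures are dense among the translation invariant ones.
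\end{abstract}

\section{Introduction}\label{sec1}

A function $\varphi$ on the convex bodies, or on the convex polytopes, of $\R^n$ is a valuation if
$$\varphi(K)+\varphi(K')=\varphi(K\cup K')+\varphi(K\cap K')$$
for all $K,K'$ with convex union. Hadwiger showed that the intrinsic volumes span the continuous, motion invariant real valuations on convex bodies. Their tensor-valued relatives are the Minkowski tensors, studied by McMullen \cite{McM97} and characterized by Alesker \cite{Ale99}. Background on both subjects can be found in \cite{Sch14}.

There are two natural ways to localize these functionals. The first leads to measures on $\R^n\times\Sn$, which record boundary points together with normal vectors. The resulting local tensor valuations were classified under $\Or(n)$ covariance by Schneider \cite{Sch13} for polytopes and by Hug and Schneider \cite{HS14} for convex bodies. In \cite{HS17a} and \cite{HS17b}, Hug and Schneider did the same for $\SO(n)$, where further examples, first found by Saienko, exist in dimensions two and three. These theorems assume that the value at a set $\eta$ depends only on the part of the normal bundle that lies in $\eta$. For a polytope, this assumption turns the contribution of each face into a measure on its set of normal vectors, and the proofs start from there.

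The second localization leads to measures on $\R^n$, such as Federer's curvature measures and the tensorial curvature measures of Hug and Weis \cite{HW18}. Now locality can refer only to position, and the contribution of a face is merely a finitely additive function of its normal cone. Much less has been known in this setting. Schneider \cite{Sch78} characterized Federer's measures on convex bodies assuming non-negativity, and Schuhmacher and Wannerer \cite{SW26} recently removed that assumption. Saienko \cite{Sai} classified the translation invariant covariant curvature measures that are smooth, that is, given by differential forms. The characterization of the tensorial curvature measures is stated as an open problem in \cite[Section 1.2]{SW26}. It is also conjectured there that smooth curvature measures are dense among all translation invariant ones. Of the degrees $0,\dots,n-2$ in question, the degrees $0$ and $n-2$ are settled in \cite{SW26}. Related results for area measures are due to Knoerr \cite{Kno26a}.

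Our aim is to extend the polytopal theorem of \cite{HS17a} to mappings that are local only with respect to position. The main result, Theorem \ref{Thm2}, covers both localizations and arbitrary finite-dimensional representations of the motion group. It needs no continuity, and the class it describes contains that of \cite{HS17a}. Theorem \ref{Thm3} makes it explicit for symmetric tensors and measures on $\R^n$. Theorem \ref{Thm4} locates the mappings of \cite{HS17a} in the larger class: apart from volume terms, their marginals on $\R^n$ are singled out by local boundedness, or equivalently by weak continuity on polytopes. Theorem \ref{Thm5} treats convex bodies, and its two corollaries settle the problem and the conjecture just mentioned. We do not address the stronger irreducibility conjecture of \cite{SW26}.

Several ideas are taken from earlier work. The passage to valuations on normal cones goes back to \cite{Sch78} and \cite{KW99}. Sums over chains of faces with odd coefficient functions occur in Hadwiger's work \cite{Had52} on translation invariant valuations, and Knoerr \cite{Kno26b} applied them to measurable equivariant simple valuations of degree one. Continuous invariant real valuations on cones are described by the spherical Hadwiger theorem of Knoerr \cite{Kno26c} and of Wang and Wu \cite{WW26}. Lotz \cite{Lot26} proved that theorem by averaging a signed orthoscheme decomposition over its apex; a related averaging occurs in \cite{WW26}. We use this device with two additions. We keep the pieces that contain lines, which produce the external angles in our formula, and we deduce the required integrability from measurability. Finally, the approximation of paraboloids by lifted lattices comes from \cite{HS14}, and the quadratic condition in Theorem \ref{Thm5} appears in Wannerer's work \cite{Wan20} on angular valuations, whose weights do not depend on the normal vector.

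Section \ref{sec2} fixes the notation, and Section \ref{sec3} states the results. Section \ref{sec4} contains two reductions and the determination of the linear relations. The lemmas on cones follow in Section \ref{sec5}, and the theorems are proved in Sections \ref{sec6} to \ref{sec8}.

\section{Notation}\label{sec2}

Throughout, $n\ge2$, and $\R^n$ carries its standard scalar product $\langle\cdot\,,\cdot\rangle$ and orientation. We put $\Sigma^n:=\R^n\times\Sn$, and $\s_L:=\Sn\cap L$ for $L$ in the Grassmannian $G(n,k)$. We write $\Ha^k$ for Hausdorff measure and $\B(S)$ for the Borel sets of a space $S$.

The spaces $\Kn$ of convex bodies and $\Pn$ of convex polytopes (all nonempty) carry the Hausdorff metric. The set of $k$-faces of $P\in\Pn$ is $\F_k(P)$, and $P$ counts as a face of itself. A face $F$ has direction space $L(F)$ and normal cone $N(P,F)$, and $\nu(P,F):=N(P,F)\cap\Sn$. The normal bundle $\Nor K\subset\Sigma^n$ consists of the pairs formed by a boundary point of $K$ and an outer unit normal there.

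By a \emph{cone} we mean a polyhedral convex cone with apex $0$. Its polar in $\R^n$ is $C^\circ$. A cone in a subspace $E$ is \emph{full} if it spans $E$. The angle $\alpha(C)$ is the standard Gaussian measure of $C$ in $\lin C$, with $\alpha(\{0\})=1$, and $\gamma(F,P):=\alpha(N(P,F))$ is the external angle.

We identify the space $\T^p$ of symmetric $p$-tensors with the space of homogeneous polynomials of degree $p$ on $\R^n$. A vector $x$ is thus the linear form $\langle x,\cdot\rangle$, and the symmetric tensor product is the product of polynomials. The tensor $Q_L$ is the squared length of the orthogonal projection to $L$, and $Q:=Q_{\R^n}$.

Let $\rho$ be a continuous representation of the motion group $\R^n\rtimes\SO(n)$ on a finite-dimensional real vector space $W$. We write $\rho(x)$ for the action of the translation by $x$, and we fix an $\SO(n)$ invariant Euclidean norm $|\cdot|$ on $W$. Let $X$ be a compact metric space with a continuous action of $\SO(n)$; translations act trivially on it. The two cases to keep in mind are $X=\Sn$ and a single point. In the latter case we omit $X$. The space of $W$-valued Borel measures on $X$, with the total variation norm $\|\cdot\|$, is denoted by $\M$. Rotations act isometrically on $\M$ by $(\vartheta m)(\omega):=\rho(\vartheta)m(\vartheta^{-1}\omega)$. If $X$ is a point, then $\M=W$.

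\section{Formulation of Results}\label{sec3}

We consider the following properties of a mapping $\Gamma:\Pn\times\B(\R^n\times X)\to W$.
\begin{itemize}
\item[(A)] $\Gamma(P,\cdot)$ is a $W$-valued measure concentrated on $P\times X$.
\item[(B)] $\Gamma(gP,g\eta)=\rho(g)\Gamma(P,\eta)$ for every proper rigid motion $g$.
\item[(C)] If $U\subset\R^n$ is open and $P\cap U=P'\cap U$, then $\Gamma(P,\eta)=\Gamma(P',\eta)$ for all Borel sets $\eta\subset U\times X$.
\item[(D)] $\Gamma(\cdot,\eta)$ is a Borel measurable valuation for every $\eta$.
\end{itemize}
We call $\Gamma$ \emph{weakly continuous} if the integral of each continuous function with respect to $\Gamma(P,\cdot)$ is continuous in $P$. The same terminology is used with $\Kn$ in place of $\Pn$.

A $\T^p$-valued mapping is called \emph{covariant} if it commutes with $\SO(n)$ and if
\begin{equation}\label{tc}
\Gamma(P+t,\eta+t)=\sum_{j=0}^p\Gamma_{p-j}(P,\eta)\frac{t^j}{j!},\qquad t\in\R^n,
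\end{equation}
with tensors $\Gamma_{p-j}(P,\eta)\in\T^{p-j}$. We shall see in Section \ref{sec4} that this is a special case of (B). For $X=\Sn$, a mapping is \emph{locally defined} if $\Gamma(P,\eta)$ depends only on the set $\eta\cap\Nor P$. This is stronger than (C). Up to normalizing factors, the main theorem of \cite{HS17a} reads as follows.

\begin{theorem}[Hug and Schneider]\label{Thm1}
The covariant, locally defined mappings $\Pn\times\B(\Sigma^n)\to\T^p$ that are measures in the second argument have a basis consisting of the mappings
\begin{equation}\label{old}
(P,\eta)\mapsto\sum_{F\in\F_k(P)}\int_F\int_{\nu(P,F)}\one_\eta(x,u)\,x^rh(L(F),u)\,\Ha^{n-k-1}(\D u)\,\Ha^k(\D x)
\end{equation}
of rank $p$, where $0\le k\le n-1$, $m,j,r,s\in\N_0$, and $h(L,u)$ is one of the following:
\begin{itemize}
\item[\rm(H1)] $Q^mQ_L^ju^s$, with $j=0$ if $k\in\{0,n-1\}$;
\item[\rm(H2)] $Q^mQ_L^j\,v\,(v\times u)\,u^s$, if $n=3$ and $k=1$, where $v$ is a unit vector in $L$;
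\item[\rm(H3)] $Q^m\,\overline u\,u^s$, if $n=2$, where $\overline u$ is $u$ rotated by $\pi/2$.
\end{itemize}
\end{theorem}

To describe the larger class we need chains of faces. Let $0\le k\le l\le n$. A \emph{frame} of type $(k,l)$ is a tuple $(L;e_{k+1},\dots,e_l)$, where $L\in G(n,k)$ and the $e_i$ are orthonormal vectors in $L^\perp$. Let $\F_{k,l}(P)$ be the set of chains $\bF=(F_k\subset F_{k+1}\subset\dots\subset F_l)$ with $F_i\in\F_i(P)$. Such a chain determines a frame: $L=L(F_k)$, and $e_i\in L(F_i)$ is the outer unit normal of $F_i$ at its facet $F_{i-1}$.

A \emph{kernel} of type $(k,l)$ is an $\SO(n)$ equivariant map $f$ from the frames of that type to $\M$ which is odd in each $e_i$. Rotations and sign changes of the $e_i$ together act transitively on the frames. Hence a kernel is determined by a single value, and it is bounded and weakly continuous. Writing $f(\bF)$ for the value at the frame of $\bF$, we define
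\begin{equation}\label{Phi}
\Phi_f(P,\eta):=\sum_{\bF\in\F_{k,l}(P)}\gamma(F_l,P)\int_{F_k}\rho(x)\int_X\one_\eta(x,\xi)\,f(\bF)(\D\xi)\,\Ha^k(\D x).
\end{equation}
Let ${\mathcal E}_{k,l}$ be the space of kernels of type $(k,l)$. Let ${\mathcal D}_{k,l}$ be the subspace spanned by those kernels which, for some $i$ with $k<i<l$, do not change when the pair $(e_i,e_{i+1})$ is rotated in its plane. In particular, ${\mathcal D}_{k,l}=\{0\}$ if $l\le k+1$.

\begin{theorem}\label{Thm2}
A mapping $\Gamma:\Pn\times\B(\R^n\times X)\to W$ satisfies {\rm(A)--(D)} if and only if
$$\Gamma=\sum_{0\le k\le l\le n}\Phi_{f_{k,l}}\qquad\text{with }f_{k,l}\in{\mathcal E}_{k,l}.$$
This sum vanishes if and only if $f_{k,l}\in{\mathcal D}_{k,l}$ for all $k,l$. Thus the space of these mappings is isomorphic to $\bigoplus_{k\le l}{\mathcal E}_{k,l}/{\mathcal D}_{k,l}$.
\end{theorem}

If $X$ is a point, this space has finite dimension, and for symmetric tensors we can list a basis. Put $I_{k,l}:=(\{k,\dots,l\}\cup\{n\})\setminus\{0\}$. For a multi-index $a\in\N_0^{I_{k,l}}$ with sum $|a|$ and a chain $\bF\in\F_{k,l}(P)$, let
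$$Q_\bF^a:=\prod_{i\in I_{k,l}}Q_{L(F_i)}^{a_i},$$
where $Q_{L(F_n)}$ always means $Q$. For $r\in\N_0$ and $\beta\in\B(\R^n)$, define
$$\psi_{k,l}^{r,a}(P,\beta):=\sum_{\bF\in\F_{k,l}(P)}\gamma(F_l,P)\,Q_\bF^a\,e_{k+1}\cdots e_l\int_{F_k\cap\beta}x^r\,\Ha^k(\D x).$$
If $k\le1$ and $l\ge n-1$, we complete the vectors of the frame to an orthonormal basis $e_1,\dots,e_n$, with $e_1\in L(F_1)$ if $k=1$, and define also
$$\widetilde\psi_{k,l}^{r,a}(P,\beta):=\sum_{\bF\in\F_{k,l}(P)}\gamma(F_l,P)\det(e_1,\dots,e_n)\,Q_\bF^a\,e_1^k\,e_n^{n-l}\int_{F_k\cap\beta}x^r\,\Ha^k(\D x).$$
The signs of the added vectors do not matter.

\begin{theorem}\label{Thm3}
The covariant mappings $\Pn\times\B(\R^n)\to\T^p$ satisfying {\rm(A)}, {\rm(C)} and {\rm(D)} have a basis consisting of
\begin{itemize}
\item the $\psi_{k,l}^{r,a}$ with $0\le k\le l\le n$ and $r+2|a|+l-k=p$;
\item the $\widetilde\psi_{k,l}^{r,a}$ with $k\in\{0,1\}$, $l\in\{n-1,n\}$, $r+2|a|+k+n-l=p$, and $a_i\ge1$ for $k<i<l$.
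\end{itemize}
\end{theorem}

The first family is $\Or(n)$ covariant, whereas the second acquires a sign under reflections. For $n\ge3$, mappings that are not $\Or(n)$ covariant therefore exist precisely when $p\ge2n-4$. In Theorem \ref{Thm1} there are none for $n\ge4$.

For $p=0$ the basis consists of Federer's curvature measures. This shows that neither half of (D) can be dropped. Indeed, consider $\sum b(\gamma(\{x\},P))$, summed over the vertices $x\in\beta$, where $b:\R\to\R$ is either a non-linear additive function or $b(t)=t^2$.

We next identify the mappings of Theorem \ref{Thm1} within the larger class. A \emph{weight} of degree $k\le n-1$ is an $\SO(n)$ equivariant map $h_k$ from $\{(L,u):L\in G(n,k),\,u\in\s_{L^\perp}\}$ to $W$. Since $\SO(n)$ is transitive on this set, weights are smooth. For $h=(h_0,\dots,h_{n-1})$, put
$$\Theta_h(P,\eta):=\sum_{k=0}^{n-1}\sum_{F\in\F_k(P)}\int_F\int_{\nu(P,F)}\one_\eta(x,u)\rho(x)h_k(L(F),u)\,\Ha^{n-k-1}(\D u)\,\Ha^k(\D x).$$

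\begin{theorem}\label{Thm4}
{\rm(a)} The locally defined mappings $\Pn\times\B(\Sigma^n)\to W$ that are measures in the second argument and satisfy {\rm(B)} are precisely the $\Theta_h$, and $h$ is unique. They all satisfy {\rm(A)--(D)}.

{\rm(b)} For $\Gamma:\Pn\times\B(\R^n)\to W$ satisfying {\rm(A)--(C)}, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\Gamma$ is weakly continuous on $\Pn$.
\item[\rm(ii)] $\Gamma$ is a valuation, and the total variation of $\Gamma(P,\cdot)$ is bounded for $P$ in any fixed ball.
\item[\rm(iii)] There are an $\SO(n)$ invariant vector $w\in W$ and weights $h$, uniquely determined, with
\begin{equation}\label{rep}
\Gamma(P,\beta)=\int_{P\cap\beta}\rho(x)w\,\Ha^n(\D x)+\Theta_h(P,\beta\times\Sn).
\end{equation}
\end{itemize}
\end{theorem}

Let $\zeta_L$ be a unit simple $k$-vector representing $L$. We call $h_k$ \emph{quadratic} if for each $u$ there is a $W$-valued symmetric bilinear form $B_u$ on $\bigwedge^ku^\perp$ with $h_k(L,u)=B_u(\zeta_L,\zeta_L)$ for all $L\subset u^\perp$. This is no restriction if $k\in\{0,n-1\}$.

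\begin{theorem}\label{Thm5}
The weakly continuous mappings $\Gamma:\Kn\times\B(\R^n)\to W$ satisfying {\rm(A)--(C)} correspond bijectively, by restriction to $\Pn$, to the mappings \eqref{rep} whose weights are all quadratic. Each of them has the form
\begin{equation}\label{smooth}
\Gamma(K,\beta)=\int_{K\cap\beta}\rho(x)w\,\Ha^n(\D x)+\int_{\Nor K}\one_\beta(x)\rho(x)\,\Omega
\end{equation}
with a smooth, translation invariant, $W$-valued $(n-1)$-form $\Omega$ on $\Sigma^n$.
\end{theorem}

The marginals on $\R^n$ of the mappings \eqref{old} of type (H1) are, up to factors, the generalized tensorial curvature measures of \cite{HW18} multiplied by powers of $Q$. In the following characterization, neither smoothness nor the valuation property is assumed.

\begin{corollary}\label{Cor1}
The weakly continuous, covariant mappings $\Pn\times\B(\R^n)\to\T^p$ satisfying {\rm(A)} and {\rm(C)} have a basis consisting of the mappings $Q^m\int_{P\cap\beta}x^r\,\Ha^n(\D x)$ with $2m+r=p$ and the marginals on $\R^n$ of the mappings listed in Theorem {\rm\ref{Thm1}}. With $\Kn$ in place of $\Pn$, a basis is obtained by keeping only $j\le1$ in {\rm(H1)} and $j=0$ in {\rm(H2)}, and extending by continuity.
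\end{corollary}

Following \cite{SW26}, let ${\rm Curv}$ be the space of scalar-valued, translation invariant, weakly continuous mappings on $\Kn\times\B(\R^n)$ that satisfy (A) and (C). (The support condition in (A) is not part of the definition in \cite{SW26}, but is noted there to follow from it.) Its topology is that of uniform convergence of $\int g\,\D\Gamma(K,\cdot)$ for $K$ in a ball and $g$ in a compact subset of $C_0(\R^n)$. An element is \emph{smooth} if it has the form \eqref{smooth} with trivial $\rho$. The first part of the next result is Conjecture 1.2 of \cite{SW26}.

\begin{corollary}\label{Cor2}
The smooth elements are dense in ${\rm Curv}$, and in each of its homogeneous components. If a closed subgroup $G$ of $\Or(n)$ is transitive on $\Sn$, then the $G$ invariant elements of ${\rm Curv}$ are smooth and form a finite-dimensional space.
\end{corollary}

\section{Auxiliary Results}\label{sec4}

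We begin by removing the translations. If $\Gamma$ satisfies (A) and (B), put
$$\Gamma^0(P,\eta):=\int_\eta\rho(-x)\,\Gamma(P,\D(x,\xi)).$$
Since $\rho(-x-t)\rho(t)=\rho(-x)$ and $\rho(-\vartheta x)\rho(\vartheta)=\rho(\vartheta)\rho(-x)$, the mapping $\Gamma^0$ is translation invariant and commutes with rotations. We recover $\Gamma$ by integrating $\rho(x)$ against $\Gamma^0$. Both operations preserve (A), (C), measurability, the valuation property, weak continuity, the bound in Theorem \ref{Thm4}(b)(ii), and the property of being locally defined. In the formulas of Section \ref{sec3} they remove or insert the factor $\rho(x)$.

Now let $\Gamma$ be $\T^p$-valued and covariant. Multiplication by $t^j$ is injective for $t\ne0$. By interpolation, each $\Gamma_{p-j}(P,\eta)$ in \eqref{tc} is therefore a fixed linear function of finitely many values $\Gamma(P+t_i,\eta+t_i)$, and it inherits the properties just listed. Rotating \eqref{tc}, and expanding $\Gamma(P+t+t',\eta+t+t')$ in two ways, shows that $(\Gamma_0,\dots,\Gamma_p)$ satisfies (B) for $W=\T^0\oplus\dots\oplus\T^p$, where $\rho(t)$ is multiplication by $\exp t$ modulo ranks above $p$ (compare \cite[Lemmas 3.1, 3.2]{HS14}). Consequently, the formula
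\begin{equation}\label{untwist}
\Gamma(P,\eta)=\sum_{r=0}^p\frac1{r!}\int_\eta x^r\,\Gamma^0_{p-r}(P,\D(x,\xi))
\end{equation}
is a linear bijection between the covariant $\T^p$-valued mappings and the tuples of translation invariant covariant mappings $\Gamma^0_0,\dots,\Gamma^0_p$ of ranks $0,\dots,p$. It respects all the listed properties.

\emph{From now on we therefore assume that translations act trivially on $W$.}

The second reduction leads to cones. Let $\mu$ be a function from the cones in a subspace $E$ to a real vector space. We call $\mu$ a \emph{simple valuation} if it vanishes on cones that are not full and if $\mu(C)=\mu(C\cap H^+)+\mu(C\cap H^-)$ whenever $H^\pm$ are the closed halfspaces bounded by a linear hyperplane $H$ of $E$. The name is justified by the following standard fact.

\begin{lemma}\label{L1}
If $\mu$ is a simple valuation and $\sum_ic_i\one_{C_i}=0$ almost everywhere in $E$, then $\sum_ic_i\mu(C_i)=0$.
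\end{lemma}

\begin{proof}
Take an arrangement of linear hyperplanes that includes the facet hyperplanes of all full $C_i$. Repeated cutting shows that $\mu(C_i)$ is the sum of $\mu(D)$ over the closed chambers $D\subset C_i$. For each chamber $D$, the $c_i$ with $D\subset C_i$ add up to zero.
\end{proof}

\begin{lemma}\label{L2}
Let $\Gamma$ satisfy {\rm(A)--(C)}. Then there are unique $\M$-valued functions $\mu_L$ on the cones in $L^\perp$, one for each subspace $L$, which vanish on cones that are not full and satisfy
\begin{equation}\label{faces}
\Gamma(P,\beta\times\omega)=\sum_{k=0}^n\sum_{F\in\F_k(P)}\Ha^k(F\cap\beta)\,\mu_{L(F)}(N(P,F))(\omega).
\end{equation}
The family is equivariant, that is, $\mu_{\vartheta L}(\vartheta C)=\vartheta\mu_L(C)$ for $\vartheta\in\SO(n)$. Conversely, every equivariant family defines by \eqref{faces} a mapping with {\rm(A)--(C)}. This mapping is a valuation if and only if all $\mu_L$ are simple valuations.
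\end{lemma}

\begin{proof}
Let $L\in G(n,k)$, let $C\subset L^\perp$ be a cone, and let $\beta\subset L$ be a bounded Borel set. Choose a polytope $R$ with $\beta\cup\{0\}$ in its interior. By (C), the value $\Gamma(C^\circ\cap R,\beta\times\omega)$ does not depend on $R$. Since $C^\circ+L=C^\circ$, it is a translation invariant, locally finite measure in $\beta$. Hence
\begin{equation}\label{mu}
\Gamma(C^\circ\cap R,\beta\times\omega)=\Ha^k(\beta)\,\mu_L(C)(\omega)
\end{equation}
with $\mu_L(C)\in\M$. If $C$ is not full, the same formula for the larger subspace $(\lin C)^\perp$ shows that $\mu_L(C)=0$. Near a point $x\in\relint F$, the polytope $P$ coincides with $x+N(P,F)^\circ$. Decomposing $P$ into the relative interiors of its faces, we obtain \eqref{faces}. Formula \eqref{faces} in turn implies \eqref{mu}, which gives uniqueness and equivariance. The converse is immediate.

Let $\Gamma$ be a valuation, let $H=L^\perp\cap b^\perp$ with $0\ne b\in L^\perp$, and put $C^\pm:=C\cap H^\pm$. The polars of $C^+$ and $C^-$ are the two cones $C^\circ\pm[0,\infty)b$. Their union is $(C\cap H)^\circ$ and their intersection is $C^\circ$. By \eqref{mu}, $\mu_L$ is a simple valuation.

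Suppose conversely that all $\mu_L$ are simple valuations. For a $k$-flat $A$ with direction $L$, put $d_A(P,x):=\mu_L(N(P,x))$ if $x$ is an interior point of $P\cap A$ relative to $A$, and $d_A(P,x):=0$ otherwise. Here $N(P,x)$ is the normal cone at $x$. Then \eqref{faces} is the sum over all flats $A$ of $\int_{A\cap\beta}d_A(P,x)(\omega)\,\Ha^k(\D x)$, and only affine hulls of faces contribute. Let $P\cup P'$ be convex. At $x\in P\cap P'$, the normal cones of $P\cup P'$ and $P\cap P'$ are the intersection and the union of $N(P,x)$ and $N(P',x)$. At $x\in P\setminus P'$ we have $N(P\cup P',x)=N(P,x)$, and symmetrically. By Lemma \ref{L1}, $d_A(\cdot,x)$ satisfies the valuation identity for $P,P'$ at almost every $x\in A$. Hence so does $\Gamma$.
\end{proof}

A \emph{$j$-chain} of a full cone $C\subset E$ is a sequence $C=C_0\supset C_1\supset\dots\supset C_j$ in which each $C_i$ is a facet of $C_{i-1}$. Its \emph{normals} are $e=(e_1,\dots,e_j)$, where $e_i\in\lin C_{i-1}$ is the inner unit normal of $C_{i-1}$ at $C_i$. Passing to normal cones maps the chains in $\F_{k,l}(P)$ that start at $F$ bijectively to the $(l-k)$-chains of $N(P,F)$, and the vectors of the frame become the normals. When dealing with cones we accordingly write a frame as $(L;e)$, with $e=(e_1,\dots,e_j)$ and $j=l-k$. Thus $\Phi_f$ is given by \eqref{faces} with
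\begin{equation}\label{muf}
\mu^f_L(C)=\sum_{j\text{-chains of }C}\alpha(C_j)\,f(L;e)
\end{equation}
for $L\in G(n,k)$ and full $C\subset L^\perp$, and with $\mu_L^f=0$ for $\dim L\ne k$.

\begin{lemma}\label{L3}
For every kernel $f$, the mapping $\Phi_f$ satisfies {\rm(A)--(D)}.
\end{lemma}

\begin{proof}
We show by induction on $j$ that a sum of the form \eqref{muf} is a simple valuation, in any space $E$ and for any function of $e_1,\dots,e_j$ that is odd in each argument. This is clear for $j=0$. For $j\ge1$, the sum is a sum over the facets $C_1$ of expressions of the same kind in $\lin C_1$. We need only consider a hyperplane $H$ that meets the interior of $C$. The facet $C\cap H$ occurs in both pieces, with opposite normals, so its contributions cancel. The contributions of the facets of $C$ split additively, by the induction hypothesis. In view of Lemma \ref{L2}, only measurability remains.

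Fix a face lattice with numbered vertices. The lexicographically ordered vertex lists of polytopes with this lattice form a semialgebraic set $S$. The convex hull map is continuous and injective on $S$. By the Lusin--Souslin theorem, it is a Borel isomorphism onto a Borel set, and countably many such sets cover $\Pn$. On $S$ the faces keep their dimensions, so frames and external angles vary continuously, and the restrictions of $\Ha^k$ to the $k$-faces vary weakly continuously. Hence $\int g\,\D\Phi_f(P,\cdot)$ is a Borel function of $P$ for bounded continuous $g$. The monotone class theorem extends this to $g=\one_\eta$.
\end{proof}

We can now determine the linear relations. The argument is an averaged form of the usual contraction of a spherical building towards a chamber; see \cite{Dup82} for the role of flag complexes in scissors congruence.

\begin{proposition}\label{Prop1}
We have $\sum_{k\le l}\Phi_{f_{k,l}}=0$ if and only if $f_{k,l}\in{\mathcal D}_{k,l}$ for all $k,l$.
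\end{proposition}

\begin{proof}
Let $f\in{\mathcal E}_{k,l}$ be invariant under the rotations of $(e_i,e_{i+1})$, in the numbering of Section \ref{sec3}, where $k<i<l$. If all faces of a chain except $F_i$ are fixed, there are exactly two choices for $F_i$. They yield oppositely oriented orthonormal bases $(e_i,e_{i+1})$ of the plane $L(F_{i+1})\cap L(F_{i-1})^\perp$, and they agree in the rest of the frame. As $f$ is odd, the two terms in \eqref{Phi} cancel. Thus $\Phi_f=0$ for all $f\in{\mathcal D}_{k,l}$.

Conversely, let the sum vanish. By Lemma \ref{L2}, $\sum_l\mu_L^{f_{k,l}}=0$ for all $L\in G(n,k)$. We fix $k$, use induction on $l$, and write $f:=f_{k,l}$ and $j:=l-k$. The kernels with smaller second index contribute nothing, by the induction hypothesis and the first part. Let $v_1,\dots,v_j\in L^\perp$ be linearly independent. The cone
$$\{x\in L^\perp:\langle x,v_t\rangle\ge0\text{ for }t=1,\dots,j\}$$
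has no chains longer than $j$. Its $j$-chains correspond to the permutations $\sigma$ of $\{1,\dots,j\}$. They end in a subspace, and their normals form the Gram--Schmidt orthonormalization $\GS(v_\sigma)$ of $v_\sigma:=(v_{\sigma(1)},\dots,v_{\sigma(j)})$. Therefore
\begin{equation}\label{apartment}
\sum_\sigma f(L;\GS(v_\sigma))=0.
\end{equation}
For $j\le1$ this says that $f=0$.

Let $j\ge2$. Given a frame $(L;e)$, put $U_t:=\lin\{e_1,\dots,e_t\}$. Choose a uniform random flag $U_j=Z_1\supset\dots\supset Z_j$ with $\dim Z_t=j-t+1$. Almost surely $U_j=U_{t-1}\oplus Z_t$ for all $t$. Then $U_t\cap Z_t$ is a line, it contains a unique $v_t$ with $\langle v_t,e_t\rangle=1$, and
$$\GS(v_1,\dots,v_j)=e,\qquad \lin\{v_t,v_{t+1}\}=U_{t+1}\cap Z_t.$$
Define $f_\sigma(L;e):=\E f(L;\GS(v_\sigma))$, the expectation being taken setwise. This function is equivariant. Replacing $e_t$ by $-e_t$ changes the sign of $v_t$, and hence of exactly one vector of $\GS(v_\sigma)$. So $f_\sigma$ is a kernel, and \eqref{apartment} gives $f=-\sum_{\sigma\ne{\rm id}}f_\sigma$.

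For $\sigma\ne{\rm id}$, choose $i$ such that $i+1$ precedes $i$ in the list $\sigma(1),\dots,\sigma(j)$. Rotate $(e_i,e_{i+1})$, keeping the random flag fixed. Among the $U_t$ only $U_i$ changes, so among the lines $\R v_t$ only $\R v_i$ changes, and the plane $\lin\{v_i,v_{i+1}\}$ stays the same. Every initial segment of $v_\sigma$ that contains $v_i$ also contains $v_{i+1}$. Hence the spans of all initial segments are unchanged. The orientation of $v_\sigma$ is $\sgn\sigma$ times that of $e$, and it is unchanged too. Thus $\GS(v_\sigma)$ changes only by an even number of signs, and $f_\sigma(L;e)$ does not change. This proves that $f\in{\mathcal D}_{k,l}$.
\end{proof}

\section{Some Lemmas on Cones}\label{sec5}

Let $e=(e_1,\dots,e_j)$ be orthonormal in $E$, and let $z\in E$ satisfy $\langle z,e_i\rangle\ne0$ for all $i$. We put
$$D(z,e):=\Big\{x\in E:0\le\frac{\langle x,e_1\rangle}{\langle z,e_1\rangle}\le\dots\le\frac{\langle x,e_j\rangle}{\langle z,e_j\rangle}\Big\},\qquad \varepsilon(z,e):=\prod_{i=1}^j\sgn\langle z,e_i\rangle,$$
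and we denote by $z_e$ the orthogonal projection of $z$ to $E\cap\{e_1,\dots,e_j\}^\perp$. For $j=0$ this means $D=E$, $\varepsilon=1$ and $z_e=z$. In the next lemma, the terms with $j=\dim E$ form the signed orthoscheme decomposition used in \cite{Lot26}.

\begin{lemma}\label{L4}
Let $C$ be a full cone in $E$, and suppose that $z\in E$ is orthogonal to no normal of any chain of $C$. Then, almost everywhere in $E$,
$$\one_C=\sum_{j=0}^{\dim E}\ \sum_{j\text{\rm-chains of }C}\one_{C_j}(-z_e)\,\varepsilon(z,e)\,\one_{D(z,e)}.$$
\end{lemma}

\begin{proof}
We use induction on $\dim E$, the case $E=\{0\}$ being trivial. For almost every $x$, the ray $x-tz$, $t\ge0$, starts off the boundary of $C$ and meets no face of codimension two. For large $t$ we have $\one_C(x-tz)=\one_C(-z)$. The ray crosses a facet $C_1$ with inner normal $e_1$ exactly if $x\in C_1+[0,\infty)z$. It leaves $C$ there if $\langle z,e_1\rangle>0$, and it enters otherwise. Hence, almost everywhere,
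$$\one_C=\one_C(-z)\one_E+\sum_{C_1}\sgn\langle z,e_1\rangle\,\one_{C_1+[0,\infty)z}.$$
Apply the induction hypothesis to $C_1$ in $\lin C_1$, with the projection $z'$ of $z$ to that space. Since $E=\lin C_1\oplus\R z$, adding the ray $[0,\infty)z$ to all cones preserves identities that hold almost everywhere. It remains to note that $D(z',(e_2,\dots,e_j))+[0,\infty)z=D(z,(e_1,\dots,e_j))$.
\end{proof}

\begin{lemma}\label{L5}
Let $\mu_L$, $L\in G(n,k)$, be an equivariant family of $\M$-valued simple valuations on the cones in $L^\perp$. Suppose that $z\mapsto\mu_L(D(z,e))(\omega)$ is measurable for every frame $(L;e)$ and every $\omega\in\B(X)$. Then there are kernels $f_{k,l}$ with $\mu_L=\sum_{l=k}^n\mu_L^{f_{k,l}}$ for all $L$.
\end{lemma}

\begin{proof}
Let $z$ be a standard Gaussian vector in $L^\perp$, and put
$$g(z;L,e):=\varepsilon(z,e)\,\mu_L(D(z,e)).$$
This function is equivariant and odd in each $e_i$. By Lemmas \ref{L1} and \ref{L4}, every full cone $C\subset L^\perp$ satisfies, almost surely,
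\begin{equation}\label{random}
\mu_L(C)=\sum_j\ \sum_{j\text{-chains of }C}\one_{C_j}(-z_e)\,g(z;L,e).
\end{equation}

We first show that $g$ is bounded. The total variation can be computed from a countable algebra generating $\B(X)$, so $\|g(z;L,e)\|$ is a finite random variable. By equivariance and oddness, its distribution depends only on $j$. Let $N:=(n+1)!$. There is thus a number $c$ such that, for every frame, $\|g(z;L,e)\|>c$ has probability less than $1/N$. If $C$ has at most $N$ chains in total, then for some $z$ equation \eqref{random} holds and all its terms have norm at most $c$. Hence $\|\mu_L(C)\|\le Nc$ for all such $C$. Each cone $D(z,e)$ is defined by at most $n$ independent linear inequalities, so it has at most $N$ chains. It follows that $\|g\|\le Nc$ everywhere.

We can therefore define $f_{k,k+j}(L;e):=\E g(z;L,e)$ setwise. By dominated convergence this is an element of $\M$, and $f_{k,k+j}$ is a kernel. Now $g(z;L,e)$ depends on $z$ only through $\langle z,e_1\rangle,\dots,\langle z,e_j\rangle$. These variables are independent of $z_e$, which is standard Gaussian in $\lin C_j$. The expectation of a term in \eqref{random} is therefore $\alpha(C_j)f_{k,k+j}(L;e)$, as required.
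\end{proof}

The remaining two lemmas are needed for Theorem \ref{Thm4}. In both, $k\le n-1$.

\begin{lemma}\label{L6}
For $L\in G(n,k)$, let $\Delta_L$ be a $W$-valued measure on $\s_{L^\perp}$, with $\Delta_{\vartheta L}=\vartheta\Delta_L$ for $\vartheta\in\SO(n)$. Then there is a unique weight $h_k$ such that $h_k(L,\cdot)$ is a density of $\Delta_L$ with respect to $\Ha^{n-k-1}$.
\end{lemma}

\begin{proof}
The stabilizer $G_L$ of $L$ in $\SO(n)$ is transitive on $\s_{L^\perp}$. The variation measure of $\Delta_L$ is $G_L$ invariant, and hence a multiple of $\Ha^{n-k-1}$. So $\Delta_L$ has a bounded Borel density $h$. The Haar average $\int_{G_L}\rho(\vartheta)^{-1}h(\vartheta u)\,\D\vartheta$ is again a density. It is $G_L$ equivariant and therefore continuous. Continuous densities are unique, which gives the equivariance under $\SO(n)$.
\end{proof}

\begin{lemma}\label{L7}
Let $\mu_L$, $L\in G(n,k)$, be an equivariant family of $W$-valued simple valuations. Suppose that the sums $\sum_D|\mu_L(D)|$, taken over the chambers of an arrangement of linear hyperplanes in $L^\perp$, are bounded independently of the arrangement. Then there is a unique weight $h_k$ with
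$$\mu_L(C)=\int_{C\cap\Sn}h_k(L,u)\,\Ha^{n-k-1}(\D u).$$
\end{lemma}

\begin{proof}
For full $C$, let $m(C)$ be the supremum of $\sum_{D\subset C}|\mu_L(D)|$ over the arrangements for which $C$ is a union of chambers; put $m(C):=0$ otherwise. These sums increase under refinement. Hence $m$ is a finite, non-negative simple valuation, and it is invariant under $G_L$. By \cite[Theorem 6.2]{Sch78}, a non-negative, rotation invariant simple valuation on spherical polytopes is a multiple of spherical volume. (For $\dim L^\perp=1$, the conclusion for $m$ is trivial.) Thus $|\mu_L(C)|\le c\,\Ha^{n-k-1}(C\cap\Sn)$ with a constant $c$.

By Lemma \ref{L1}, $\mu_L$ defines a linear map on the span of the indicator functions of cones, which is dense in $L^1(\s_{L^\perp})$. Writing an element of the span in terms of the chambers of one arrangement, we see that this map has norm at most $c$. It is therefore given by a bounded density, unique almost everywhere. Lemma \ref{L6} applies to the measures with these densities.
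\end{proof}

\section{Proof of Theorems \ref{Thm2} and \ref{Thm3}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $\Gamma$ satisfy (A)--(D). Lemma \ref{L2} provides equivariant simple valuations $\mu_L$. For a fixed frame, $D(z,e)$ is the image of a fixed cone under an invertible linear map that depends continuously on $z$. If $R$ is a polytope with $0$ in its interior, then $z\mapsto D(z,e)^\circ\cap R$ is therefore continuous on the set where all $\langle z,e_i\rangle\ne0$. By \eqref{mu} and (D), the measurability hypothesis of Lemma \ref{L5} holds. That lemma, together with \eqref{faces} and \eqref{muf}, shows that $\Gamma(P,\cdot)$ agrees with $\sum\Phi_{f_{k,l}}(P,\cdot)$ on product sets, and hence on all Borel sets. The remaining assertions are Lemma \ref{L3} and Proposition \ref{Prop1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By \eqref{untwist} and Theorem \ref{Thm2}, we have to find a basis of ${\mathcal E}_{k,l}/{\mathcal D}_{k,l}$ for $\M=\T^p$. Let $b_1,\dots,b_n$ be the standard basis of $\R^n$, with coordinates $y_1,\dots,y_n$, and put $q_i:=y_1^2+\dots+y_i^2$. Consider the block diagonal group
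$$H:=\Or(k)\times\Or(1)^{l-k}\times\Or(n-l),$$
and let $\chi$ be the character of $H$ given by the product of the $l-k$ middle signs. Evaluation at the frame $(\lin\{b_1,\dots,b_k\};b_{k+1},\dots,b_l)$ identifies ${\mathcal E}_{k,l}$ with the space of $T\in\T^p$ satisfying $\vartheta T=\chi(\vartheta)T$ for all $\vartheta\in H\cap\SO(n)$. This subgroup has index two in $H$. Hence $T=T_++T_-$ uniquely, where $H$ acts on $T_+$ by $\chi$ and on $T_-$ by $\chi\cdot\det$.

The $H$ invariant polynomials are the polynomials in the algebraically independent forms $q_i$, $i\in I_{k,l}$. The possible $T_+$ thus have the basis
\begin{equation}\label{plus}
y_{k+1}\cdots y_l\,q^a,\qquad 2|a|+l-k=p.
\end{equation}
The polynomial $T_-$ is even in $y_{k+1},\dots,y_l$ and transforms by the determinant under $\Or(k)$ and $\Or(n-l)$. For $d\ge2$, an $\SO(d)$ invariant function on $\R^d$ is $\Or(d)$ invariant. So $T_-=0$ unless $k\le1$ and $n-l\le1$, and in that case the possible $T_-$ have the basis
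\begin{equation}\label{minus}
y_1^k\,y_n^{n-l}\,q^a,\qquad 2|a|+k+n-l=p.
\end{equation}

Let $k<i<l$. A kernel is invariant under the rotations of $(e_i,e_{i+1})$ exactly if $T$ is invariant under the rotations of $(y_i,y_{i+1})$. Such a $T$ is even in $y_i$, so $T_+=0$. These rotations fix $y_1^ky_n^{n-l}$ and all $q_t$ with $t\ne i$, while $q_i$ ranges from $q_{i-1}$ to $q_{i+1}$. The invariant $T$ are therefore the linear combinations of the polynomials \eqref{minus} with $a_i=0$.

Consequently, a basis of ${\mathcal E}_{k,l}/{\mathcal D}_{k,l}$ is given by all polynomials \eqref{plus} and by those in \eqref{minus} with $a_i\ge1$ for $k<i<l$. The associated mappings \eqref{Phi} are $\psi_{k,l}^{0,a}$ and $\widetilde\psi_{k,l}^{0,a}$. Formula \eqref{untwist} supplies the factors $x^r$.
\end{proof}

\section{Proof of Theorem \ref{Thm4}}\label{sec7}

We use the following known properties of the normal bundle (see \cite{AF08}, or the summary in \cite[Section 2.1]{SW26}). For $K\in\Kn$, the set $\Nor K$ is a Lipschitz manifold, oriented by the map $(x,u)\mapsto x+u$ onto the boundary of the parallel body. As a current it depends weakly continuously on $K$, and its mass is bounded for $K$ in a ball. Hence $\int_{\Nor K}g\,\Omega$ is continuous in $K$ for every smooth $(n-1)$-form $\Omega$ and every continuous function $g$ on $\Sigma^n$.

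\begin{lemma}\label{L8}
If all weights $h_k$ are quadratic, there is a smooth, translation invariant form $\Omega$ with $\Theta_h(P,\eta)=\int_{\Nor P}\one_\eta\,\Omega$. In particular, $\Theta_h$ has a weakly continuous extension to $\Kn$.
\end{lemma}

\begin{proof}
Choose the form $B_u$ belonging to $h_k$ for one $u$, average it over the stabilizer of $u$, and transport it by $\SO(n)$. We obtain forms $B_u$ that represent $h_k$ and depend smoothly on $u$. Let $*_u$ be the Hodge star of $u^\perp=T_u\Sn$, oriented as the boundary of the ball. For $F\in\F_k(P)$ and $L=L(F)$, the oriented unit tangent $(n-1)$-vector of $F\times\nu(P,F)$ at $(x,u)$ is the product of $\zeta_L$ in the first factor and $*_u\zeta_L$ in the second. Let $\Omega_k$ be the form of bidegree $(k,n-1-k)$ whose value on $\zeta\in\bigwedge^k\R^n$ and $\zeta'\in\bigwedge^{n-1-k}u^\perp$ is $B_u(\pi_u\zeta,*_u^{-1}\zeta')$, where $\pi_u$ is induced by the projection to $u^\perp$. Then $\Omega:=\sum_k\Omega_k$ is as required.
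\end{proof}

\noindent{\bf Part (a).} Let $\Gamma$ be locally defined, measure-valued, and satisfy (B). Then $\Gamma(P,\cdot)$ is concentrated on $\Nor P$, and (A) and (C) hold. In the situation of \eqref{mu},
$$(\beta\times\omega)\cap\Nor(C^\circ\cap R)=\beta\times(\omega\cap C)\subset\Nor(L\cap R).$$
Hence $\mu_L(C)(\omega)=\Delta_L(\omega\cap C)$, where $\Delta_L:=\mu_L(L^\perp)$ is concentrated on $\s_{L^\perp}$. Lemma \ref{L6} and \eqref{faces} give $\Gamma=\Theta_h$ with unique $h$.

Conversely, $\Theta_h$ clearly satisfies (A)--(C). It is locally defined, because $\Theta_h(P,\eta)$ is the sum, over all $k\le n-1$ and all $k$-flats $A$, of the $\Ha^{n-1}$-integrals of $h_k(L(A),u)$ over $\eta\cap\Nor P\cap(A\times\s_{L(A)^\perp})$. It is a valuation by Lemma \ref{L2}, and it is measurable by the argument given for Lemma \ref{L3}.

\medskip

\noindent{\bf Part (b).} We first show that (i) implies the valuation property; for mappings on $\Kn$ this is a theorem of Weil \cite{Wei17}. Let the hyperplane $\{\langle\cdot,b\rangle=t\}$ meet $P$, and put
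$$P^+_\epsilon:=P\cap\{\langle\cdot,b\rangle\ge t-\epsilon\},\qquad P^-_\epsilon:=P\cap\{\langle\cdot,b\rangle\le t+\epsilon\}.$$
For $\epsilon>0$, property (C) shows that
$$\Gamma(P,\cdot)+\Gamma(P_\epsilon^+\cap P_\epsilon^-,\cdot)=\Gamma(P^+_\epsilon,\cdot)+\Gamma(P^-_\epsilon,\cdot)$$
holds on each of the open sets $\{\langle\cdot,b\rangle>t-\epsilon\}$ and $\{\langle\cdot,b\rangle<t+\epsilon\}$, and hence on $\R^n$. By weak continuity it holds for $\epsilon=0$. A function on $\Pn$ that is additive under all hyperplane cuts is a valuation \cite[Theorem 6.2.3]{Sch14}.

Now assume (i) or (ii). By Lemma \ref{L2}, the $\mu_L$ are simple valuations. We verify the hypothesis of Lemma \ref{L7}. After refinement, the normal vectors of a given arrangement span $L^\perp$. Let $Z$ be a sum of arbitrarily short segments, centred at $0$, in these directions, and let $R$ be a unit cube in $L$. The chambers are the normal cones of $R+Z$ at the faces $R+x$, where $x$ is a vertex of $Z$. By \eqref{faces}, $\sum_D|\mu_L(D)|$ is at most the total variation of $\Gamma(R+Z,\cdot)$. Under (ii), these sums are thus bounded. Under (i), unbounded sums would give $Z_i\to\{0\}$ for which the measures $\Gamma(R+Z_i,\cdot)$ converge weakly but have unbounded variation, contrary to the Banach--Steinhaus theorem. Lemma \ref{L7} now yields (iii), with $w=\mu_{\R^n}(\{0\})$.

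Assume (iii). Then $\Gamma$ is a valuation by Lemma \ref{L2}. Its total variation is at most a constant times the sum of the intrinsic volumes of $P$. This gives (ii).

It remains to deduce (i) from (iii). The volume term is weakly continuous. For $k\le n-1$, define a positive measure $M(P)$ on $\Sigma^n\times G(n,k)$ by
$$\int g\,\D M(P):=\sum_{F\in\F_k(P)}\int_F\int_{\nu(P,F)}g(x,u,L(F))\,\Ha^{n-k-1}(\D u)\,\Ha^k(\D x).$$
It suffices to show that $P_i\to P$ in $\Pn$ implies $M(P_i)\to M(P)$ weakly. These measures have bounded masses and a common compact support, so we need only identify the limit $M$ of a convergent subsequence.

The weights $1$ and $Q_L$ are quadratic: the first is $|\zeta_L|^2$, and $Q_L(y)$ is the squared norm of the contraction of $\zeta_L$ with $y$. By Lemma \ref{L8}, the functions $g(x,u)$ and $g(x,u)Q_L$ have the same integrals with respect to $M$ and $M(P)$. This holds for continuous $g$, and hence for bounded Borel $g$. In particular, $M$ and $M(P)$ have the same marginal on $\Sigma^n$. Let $F\in\F_k(P)$. In the Hilbert--Schmidt norm,
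$$|Q_L-Q_{L(F)}|^2=2k-2\langle Q_L,Q_{L(F)}\rangle$$
is an affine function of $Q_L$. Its integral over $\{x\in\relint F\}$ vanishes for $M(P)$, and therefore for $M$. Thus $L=L(F)$ holds $M$-almost everywhere on that set. These sets together carry the common marginal, so $M=M(P)$. \qed

\section{Proof of Theorem \ref{Thm5} and the Corollaries}\label{sec8}

\begin{proof}[Proof of Theorem \ref{Thm5}]
If the weights in \eqref{rep} are quadratic, Lemma \ref{L8} gives a weakly continuous extension of the form \eqref{smooth}. It satisfies (A) and (C), and by continuity also (B). It is unique because $\Pn$ is dense in $\Kn$.

Conversely, let $\Gamma$ be weakly continuous on $\Kn$ and satisfy (A)--(C). By Theorem \ref{Thm4}, it is given on $\Pn$ by \eqref{rep}. Put $d:=n-1$. We must show that $h_k$ is quadratic for $1\le k\le d-1$. Let $\Gamma^{(k)}$ be the part of \eqref{rep} that comes from the $k$-faces. Since $\Gamma(\lambda P,\lambda\beta)=\sum_k\lambda^k\Gamma^{(k)}(P,\beta)$, it is a linear combination of dilates of $\Gamma$. So it too extends weakly continuously to $\Kn$.

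Fix $u\in\Sn$. For a simple $k$-vector $\zeta\ne0$ representing a subspace $L\subset u^\perp$, put $G(\zeta):=|\zeta|^2h_k(L,u)$, and let $G(0):=0$. Then $G$ is continuous, and $G(c\zeta)=c^2G(\zeta)$ for real $c$. For $v=(v_1,\dots,v_d)\in(u^\perp)^d$ and $I\subset\{1,\dots,d\}$, write $v_I:=\bigwedge_{i\in I}v_i$, and put
$$S(v):=\sum_{|I|=k}G(v_I).$$

\noindent{\bf Step 1:} $S(v)$ does not change if $v$ is replaced by $(\sum_jo_{ij}v_j)_i$ with $(o_{ij})\in\Or(d)$.

By continuity we may assume that $v$ is a basis of $u^\perp$. Let $v_1^*,\dots,v_d^*$ be the dual basis and $\Delta:=|v_1\wedge\dots\wedge v_d|$. The substitution changes neither $\Delta$ nor the convex body
$$K:=\Big\{\sum_it_iv_i-\tau u:\ \tfrac12\sum_it_i^2\le\tau\le1\Big\}.$$
Let $g\ge0$ be a continuous function on $\R^n$ with compact support and $g(0)>0$. It suffices to prove that
\begin{equation}\label{blow}
\lim_{\delta\downarrow0}\delta^{-d}\int g(x/\delta)\,\Gamma^{(k)}(K,\D x)=\Delta^{-2}S(v)\int_{u^\perp}g\,\D\Ha^d.
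\end{equation}

In the definition of $K$, replace each $t_i^2/2$ by its piecewise affine interpolant with nodes $\epsilon{\mathbb Z}$. This gives polytopes $P_\epsilon$ that converge to $K$ as $\epsilon\downarrow0$. Let $\delta$ be small and $\epsilon<\delta$. The $k$-faces of $P_\epsilon$ that meet the support of $g(\cdot/\delta)$ are lifts $F_{I,a}$ of the cubes
$$a_i\le t_i\le a_i+\epsilon\quad(i\in I),\qquad t_i=a_i\quad(i\notin I),$$
where $|I|=k$ and $a\in\epsilon{\mathbb Z}^d$ has entries of order $O(\delta)$. The face $F_{I,a}$ is a parallelepiped with edge vectors $\epsilon(v_i-(a_i+\epsilon/2)u)$, $i\in I$. The set $\nu(P_\epsilon,F_{I,a})$ is the radial projection of the set of vectors $u+\sum_is_iv_i^*$ with
$$s_i=a_i+\epsilon/2\quad(i\in I),\qquad |s_i-a_i|\le\epsilon/2\quad(i\notin I).$$
Since $|v^*_{I^c}|=|v_I|/\Delta$, we obtain, uniformly in $\epsilon$ and $a$,
$$\Ha^k(F_{I,a})=\epsilon^k|v_I|\,(1+O(\delta)),\qquad \Ha^{d-k}(\nu(P_\epsilon,F_{I,a}))=\epsilon^{d-k}\frac{|v_I|}{\Delta}\,(1+O(\delta)).$$
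The direction space of $F_{I,a}$ is within $O(\delta)$ of $\lin\{v_i:i\in I\}$, and its unit normals are within $O(\delta)$ of $u$. Let $g_{I,a}$ be the mean of $g(\cdot/\delta)$ over $F_{I,a}$. As $h_k$ is smooth,
$$\int g(x/\delta)\,\Gamma^{(k)}(P_\epsilon,\D x)=\sum_{|I|=k}\sum_a\epsilon^dg_{I,a}\big(\Delta^{-1}G(v_I)+O(\delta)\big).$$
For each $I$, the Riemann sums $\sum_a\epsilon^dg_{I,a}$ converge, as $\epsilon\downarrow0$, to
$$J(\delta):=\int_{\R^d}g\Big(\delta^{-1}\Big(\sum_it_iv_i-\tfrac12\sum_it_i^2\,u\Big)\Big)\,\D t.$$
By weak continuity, the integral on the left of \eqref{blow} equals $J(\delta)(\Delta^{-1}S(v)+O(\delta))$. Substituting $\delta t$ for $t$ shows that $\delta^{-d}J(\delta)\to\Delta^{-1}\int_{u^\perp}g\,\D\Ha^d$. This proves \eqref{blow}.

\medskip

\noindent{\bf Step 2:} $h_k$ is quadratic.

Since $k+1\le d$, we can apply Step 1 to $v=(w_1,\dots,w_{k-1},b,c,0,\dots,0)$, replacing $(b,c)$ by $(b+c,b-c)/\sqrt2$. The terms of $S(v)$ that contain $b\wedge c$ do not change. With $\zeta:=w_1\wedge\dots\wedge w_{k-1}$, what remains is
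$$G(\zeta\wedge(b+c))+G(\zeta\wedge(b-c))=2G(\zeta\wedge b)+2G(\zeta\wedge c).$$
A continuous solution of the parallelogram identity is a quadratic form. Hence $G(w_1\wedge\dots\wedge w_k)$ is a quadratic form in each $w_i$, and by polarization it is a homogeneous polynomial of degree $2k$ on $(u^\perp)^k$. It is invariant under the action of ${\rm SL}(k)$ on $k$-tuples. By the first fundamental theorem of invariant theory for ${\rm SL}(k)$ (see \cite{Wey}), such an invariant is a polynomial in the $k\times k$ minors of $(w_1,\dots,w_k)$. By homogeneity it is a quadratic form in them. These minors are the coordinates of $w_1\wedge\dots\wedge w_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1}]
By \eqref{untwist} we may assume translation invariance. The invariant vectors in $\T^p$ are the multiples of $Q^{p/2}$ for even $p$, and zero for odd $p$. By Theorems \ref{Thm1} and \ref{Thm4}(a), the tensors (H1)--(H3) of rank $p$ form a basis of the $\T^p$-valued weights. The first assertion now follows from Theorem \ref{Thm4}(b).

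For the second, we determine the quadratic weights for $1\le k\le n-2$. The factors $1$, $Q_L$ and $v(v\times u)$ are quadratic, so all the retained weights are. Conversely, let a linear combination $h_k$ of the basic weights be quadratic. Take orthonormal vectors $b,c,u$ and a $(k-1)$-dimensional subspace $L'$ orthogonal to them, and put $L_\theta:=L'+\R(b\cos\theta+c\sin\theta)$. The value of $h_k(L_\theta,u)$ at the point $b+\tau u$ is a trigonometric polynomial in $\theta$ of degree at most two. The weights (H1) and (H2) contribute
$$(1+\tau^2)^m\tau^s\cos^{2j}\theta\qquad\text{and}\qquad\pm(1+\tau^2)^m\tau^s\cos^{2j+1}\theta\,\sin\theta,$$
respectively. The first are even in $\theta$ and of degree $2j$; the second are odd and of degree $2j+2$. For fixed $2m+s$, the polynomials $(1+\tau^2)^m\tau^s$ are linearly independent. Looking at the largest $j$ that occurs in each family, we find $j\le1$ in (H1) and $j=0$ in (H2). Theorem \ref{Thm5} completes the proof.
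\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor2}]
Let $\Gamma\in{\rm Curv}$. Treating real and imaginary parts separately, we may assume that $\Gamma$ is real. Put $(\vartheta\Gamma)(K,\beta):=\Gamma(\vartheta^{-1}K,\vartheta^{-1}\beta)$. By the Banach--Steinhaus theorem, the total variation of $\Gamma(K,\cdot)$ is bounded for $K$ in a ball. Hence $\int g\,\D(\vartheta\Gamma)(K,\cdot)$ is jointly continuous in $(\vartheta,K,g)\in\SO(n)\times\Kn\times C_0(\R^n)$.

Let $V_N$ be the space of functions on $\SO(n)$ that are polynomials of degree at most $N$ in the matrix entries. For $\varphi\in V_N$, define
$$\Gamma_\varphi:=\int_{\SO(n)}\varphi(\vartheta)\,\vartheta\Gamma\,\D\vartheta\in{\rm Curv},$$
where the integral is evaluated on test functions $g$. The formula $\widehat\Gamma(K,\beta)(\varphi):=\Gamma_\varphi(K,\beta)$ defines a weakly continuous mapping with values in the finite-dimensional space $W=V_N^*$, and it satisfies (A) and (C). It also satisfies (B), where translations act trivially and $(\rho(\sigma)\lambda)(\varphi):=\lambda(\varphi(\sigma\,\cdot))$ for $\sigma\in\SO(n)$. By Theorem \ref{Thm5}, every $\Gamma_\varphi$ is smooth.

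Let $\varphi_N\in V_N$ be the probability density proportional to $(n+\operatorname{tr}\vartheta)^N$. These densities concentrate at the identity as $N\to\infty$. The joint continuity noted above is uniform on compact sets, so $\Gamma_{\varphi_N}\to\Gamma$ in ${\rm Curv}$. Averaging preserves homogeneity, and the first assertion follows.

Finally, let $\Gamma$ be $G$ invariant. Since $\varphi_N$ is invariant under conjugation by $\Or(n)$, each $\Gamma_{\varphi_N}$ is $G$ invariant. By the description of the tangent vectors in the proof of Lemma \ref{L8}, a smooth element of ${\rm Curv}$ is given on polytopes by a formula \eqref{rep} with continuous quadratic functions $h_k$, which need not be $\SO(n)$ invariant. They are unique by \eqref{mu}. For a $G$ invariant element they are therefore $G$ invariant, and so they are determined by the functions $h_k(\cdot,u)$ for a single $u$. Thus the smooth $G$ invariant elements form a finite-dimensional subspace. This subspace is closed, and hence it contains $\Gamma$.
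\end{proof}

\end{document}
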